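\documentclass[prd,12pt]{revtex4-1}

\usepackage{amsfonts,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ric}{\mathrm{Ric}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Extremal Throats and Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary spacetimes with an infinite throat of bounded geometry. We assume no regular horizon at the bottom of the throat, no near horizon limit and no rotational symmetry. For Einstein gravity coupled to scalars and $p$-forms in any dimension, we prove that every limit taken down the throat is a smooth near horizon geometry: a compact manifold fibred over ${\rm AdS}_2$, or warped with the Minkowski plane. All the limits have the same area. Thus scale invariance, as well as its enhancement to ${\rm SL}(2,\R)$, follows from the field equations, and radial limit cycles do not exist. In four dimensional Einstein-Maxwell theory, a spherical throat tends to that of a single extreme Kerr-Newman black hole.
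\end{abstract}

\maketitle

\section{Introduction}

In holography, motion along the radial direction of a spacetime represents a renormalization group (RG) flow. For a black hole at zero temperature this direction opens into an infinitely long throat, and the ${\rm SL}(2,\R)$ symmetry found there \cite{BH} is read as the sign of an infrared fixed point. The attractor mechanism and the Kerr/CFT correspondence \cite{GHSS} both start from this picture. A flow, however, need not reach a fixed point. It could approach a cycle, a possibility which has been debated in holography \cite{Bala,Flory}, or never settle at all.

Carneiro da Cunha and de Queiroz \cite{CQ} considered Killing horizons with several commuting isometries. They argued that an extremal horizon develops a throat whose time-radius plane has ${\rm SL}(2,\R)$ symmetry, and left undecided whether the new generators preserve the whole metric. With $D-3$ rotational symmetries this is known from the work of Kunduri, Lucietti and Reall \cite{KLR}. The rotational hypothesis was removed by Dunajski and Lucietti \cite{DL} in vacuum, and by Colling \cite{Colling} for all matter obeying the null energy condition. Kami\'nski and Szereszewski \cite{KS} have since explained these results through two foliations by non-expanding horizons.

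All these theorems start from a smooth degenerate horizon. Taylor expansion at the horizon then supplies both the near horizon limit and its dilatation symmetry, so the existence of a fixed point is built into the hypothesis. But extremal horizons are often not smooth. This happens for multi-centre solutions in higher dimensions \cite{CR}, for generic black holes in anti-de Sitter space \cite{HKS}, and in the presence of axions \cite{HKRS}. Without smoothness, the closest result we know is due to Han, Khuri, Weinstein and Xiong \cite{HKWX}. They prove that the near horizon limit exists, with a rate of convergence, for axisymmetric vacuum solutions in four dimensions whose harmonic map stays at bounded distance from that of extreme Kerr.

Here we derive the fixed point from the throat, in any dimension and without axial symmetry. We assume only that the geometry stays bounded along the throat, in the sense of section II. For Einstein gravity with scalars and $p$-forms, we prove that every limit taken down the throat is either
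\be
g=\Gamma\Big(-\rho^2d\tau^2+\frac{d\rho^2}{\rho^2}\Big)+\gamma_{ab}\,(d\xi^a+K^a\rho\, d\tau)(d\xi^b+K^b\rho\, d\tau),
\label{nhg}
\ee
or the warped product $\Gamma(-d\tau^2+d\rho^2)+\gamma$. Here $(S,\gamma)$ is a closed Riemannian manifold whose area is the same for all limits, $\Gamma$ is a positive function on $S$, and $K$ is a Killing vector field of $\gamma$ preserving $\Gamma$.

The proof uses the area of a wave front as a c-function. The idea comes from Hawking's area theorem, and has been applied to holographic flows \cite{Sahakian} and to spherical attractors \cite{GJMT}. Without symmetry the fronts have caustics, and we need a form of the rigidity of non-smooth horizons, in the spirit of \cite{CDGH,Galloway,Minguzzi}. In section III we show that the total expansion of a front is finite, which makes its limits smooth and totally geodesic. In section IV we show that these limits foliate the limiting spacetime twice. Section V derives the metric from the two foliations; the link between such foliations and near horizon geometries goes back to \cite{PLJ,LSW}. Section VI contains the applications.

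\section{Throats}

Let $H$ be a closed, connected, oriented manifold of dimension $n=D-2\geq1$, and let $\Sigma=[0,\infty)\times H$. We write $y$ for a point of $\Sigma$ and $x$ for its first coordinate, which grows down the throat. We fix a product metric $h_0$ on $\Sigma$. On $M=\R\times\Sigma$ consider a smooth metric
\be
g=-N^2dt^2+h_{ik}(dy^i+\beta^idt)(dy^k+\beta^kdt),
\label{adm}
\ee
with $N>0$, $\beta$ and $h$ independent of $t$. The Killing vector field is $\chi=\partial_t$. The letters $c$ and $C$ denote positive constants, which may change from line to line.

We call $(M,g)$ a \emph{throat} if three conditions hold.
\begin{enumerate}
\item[(T1)] $h\geq c\,h_0$, and the tensors $h$, $d\log N$ and $\beta/N$ are bounded, together with each of their covariant derivatives, with respect to $h_0$.
\item[(T2)] $|dx(\beta)|\leq(1-\delta)N|dx|_h$ for some $\delta>0$.
\item[(T3)] $c\,\nu(x)\leq N\leq C\nu(x)$ for some positive non-increasing function $\nu$ with $\int_0^\infty\nu\,dx<\infty$.
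\end{enumerate}
The first condition is bounded geometry. Its bound on $\beta$ says that $\chi$ is the co-rotating Killing vector field. We allow $\chi$ to be spacelike, as it is in part of the extreme Kerr throat. The second condition says that the tubes $x={\rm const}$ are uniformly timelike, and is automatic if $\beta$ is tangent to them. The third says that the redshift is infinite and the bottom lies at finite affine distance. No horizon is part of the data, and no coefficient is assumed to converge as $x\to\infty$.

Throughout we impose the null convergence condition, $\Ric(k,k)\geq0$ for all null $k$.

As an example, take a smooth degenerate horizon with near horizon geometry of ${\rm AdS}_2$ type. By \cite{Colling}, its metric is
$$
\Gamma(-\rho^2dv^2+2\,dv\,d\rho)+\gamma_{ab}(d\xi^a+K^a\rho\,dv)(d\xi^b+K^b\rho\,dv),
$$
up to terms of order $\rho$ in the coframe $\rho\,dv$, $d\rho/\rho$, $d\xi^a$. With $t=v+1/\rho$ and $x=-\log\rho$, the region of small positive $\rho$ is a throat with $\nu=e^{-x}$. It remains a throat if we add to the coefficients any small stationary terms with bounded derivatives, such as fractional powers of $\rho$, or $1/\log\rho$, or periodic functions of $\log\rho$.

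\subsection{Limits}

Given $x_j\to\infty$, let $g_j$ be the pull-back of $g$ under $x\mapsto x+x_j$, $t\mapsto t/\nu(x_j)$. It has the form \eqref{adm}, with $N$ and $\beta$ translated and divided by $\nu(x_j)$. By (T1) and the Arzel\`a-Ascoli theorem, a subsequence converges smoothly on compact sets to a metric on
$$
M_\infty=\R\times\Sigma_\infty,\qquad \Sigma_\infty=\R\times H.
$$
We call this a \emph{limit} of the throat, and use the same letters $g,N,\beta,h,\chi$ for it. A limit obeys (T1), (T2) and the null convergence condition. From (T3) it inherits
\be
N(y')\leq CN(y)\qquad\text{whenever }x(y')\geq x(y).
\label{mono}
\ee
We will pass to further subsequences freely, since this does not change the limit.

\subsection{Matter}

Field equations will enter only in section V B. There we consider scalars $\phi^I$ and field strengths $F^A$ of degrees at least two, with
\be
\Ric(X,Y)=G_{IJ}\,X(\phi^I)\,Y(\phi^J)+M_{AB}\langle\iota_XF^A,\iota_YF^B\rangle+\Upsilon\,g(X,Y).
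\label{einstein}
\ee
The matrices $G$ and $M$ are positive definite and depend smoothly on $\phi$, and $M$ couples only forms of equal degree. The function $\Upsilon$ depends smoothly on $\phi$ and on the products $\langle F^A,F^B\rangle$. We assume that $dF^A$ and $d(M_{AB}*F^B)$ are sums of wedge products of the forms $d\phi^I$, $F^B$ and $*F^B$, with coefficients depending smoothly on $\phi$.

This class allows a cosmological constant, scalar potentials and Chern-Simons terms. It contains vacuum gravity, Einstein-Maxwell-dilaton theory and the bosonic sector of eleven dimensional supergravity. Equation \eqref{einstein} implies the null convergence condition.

For these theories we include the matter in (T1). That is, writing $F^A=Ndt\wedge F^A_1+F^A_2$, we require $\phi^I$, $F^A_1$ and $F^A_2$ to be $t$-independent tensors on $\Sigma$, bounded with all their derivatives. The matter fields then converge along a subsequence, and the limit solves the same equations.

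\section{Wave Fronts}

In this section we follow a single wave front down the throat. We call the boundary $\cT=\{x=0\}$ the mouth, and set $S_0=\cT\cap\{t=0\}$. To use causal theory, extend the stationary metric slightly beyond $\cT$.

Let $T(y)$ be the infimum of the coordinate times which future directed causal curves need to go from $y$ to $\cT$. Put $\sigma(x)=\int_0^x dx'/\nu(x')$. Every causal curve has $|dx/dt|\leq C\nu(x)$. By (T2), the null curves with velocity $dy/dt=-\beta-N\nabla x/|\nabla x|_h$ have $dx/dt\leq-c\,\nu(x)$. If $m(b)$ denotes the infimum of $T$ on $\{x=b\}$, it follows that
\be
T\leq C_1\sigma(x),\qquad m(b')-m(b)\geq c\,\big(\sigma(b')-\sigma(b)\big)\quad\text{for }b'\geq b.
\label{arrival}
\ee
Causal curves have bounded speed with respect to $h_0$. By the limit curve theorem, the infimum defining $T$ is therefore attained, and the set
$$
P=\{t+T\leq0\}
$$
is closed.

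Since $\cT$ is timelike, its points with $t<0$ lie in $I^-(S_0)$. Hence $P=J^-(S_0)\cap M$ and $\{t+T<0\}=I^-(S_0)\cap M$. We define the \emph{front} as the achronal boundary
$$
\cF=\{t=-T(y),\ x>0\}.
$$
By standard causal theory \cite{HE,ONeill}, each point of $\cF$ is joined to $S_0$ by a null geodesic in $\cF$, which meets $S_0$ orthogonally and has no focal point in its interior. By (T2), exactly one null normal of $S_0$ arrives from the side $x>0$.

\subsection{The Total Expansion}

For $z\in S_0$, let $\eta_z(t)$ be the geodesic with this normal, parametrized by $t\leq0$. It lies in $\cF$ for $t_*(z)<t<0$, where $t_*$ may be $-\infty$, and it does not return to $\cF$ after leaving it. A geodesic leaves $\cF$ when it meets another one or reaches a focal point. So $(z,t)\mapsto\eta_z(t)$ is an injective immersion on $\{t_*<t<0\}$. Its image misses only the endpoints $\eta_z(t_*)$. These have zero $(n+1)$-dimensional measure, being the smooth image of the graph of a measurable function.

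The tangent of $\eta_z$ is $L=\partial_t-\beta+N\hat e$, with $\hat e$ a unit spatial vector. Its Killing energy is
\be
E=-g(\chi,L)=N\big(N-h(\beta,\hat e)\big)\leq CN^2.
\label{energy}
\ee
At the mouth $E>0$ by (T2). Killing energy is conserved for an affinely normalized tangent, so $E>0$ along the whole geodesic and $d\lambda=-E\,dt$ defines an affine parameter, with $\lambda=0$ on $S_0$.

On $\cF$ we have $x\geq\sigma^{-1}(-t/C_1)$, by \eqref{arrival}. Since $\nu$ is non-increasing, every generator of $\cF$ satisfies
\be
\lambda\leq C\int_0^\infty\nu\big(\sigma^{-1}(s/C_1)\big)^2ds=CC_1\int_0^\infty\nu\,dx<\infty.
\label{affine}
\ee

Let $J(z,t)$ be the Jacobian of the map $z\mapsto\eta_z(t)$ for $t>t_*(z)$, and set $J=0$ for $t\leq t_*(z)$. While $t>t_*$, the Raychaudhuri equation says that $J^{1/n}$ is concave in $\lambda$. Its value and slope at $\lambda=0$ are bounded on the compact surface $S_0$. Then \eqref{affine} gives $J\leq J_0$ for a constant $J_0$. A concave function changes monotonicity at most once, so $J(z,\cdot)$ has total variation at most $2J_0$, including the jump at $t_*$.

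Define the area of the front and a measure $\mu$ on $\cF$ by
$$
\cA(t)=\int_{S_0}J(z,t)\,dz,\qquad \int f\,d\mu=\int_{S_0}dz\int_{t_*}^0f(\eta_z(t))\,J\,dt.
$$
Thus $d\mu$ is $dt$ times the area element of the sections $t={\rm const}$. The \emph{expansion} of $\cF$ is the distribution
\be
\Theta(f)=-\int Lf\,d\mu,
\label{theta}
\ee
acting on Lipschitz functions of compact support. On a smooth null hypersurface $\Theta=\theta\mu$, with $\theta$ the usual expansion of $L$. Note that $\Theta$ is unchanged by a rescaling of $t$.

Integrating by parts along each generator shows that $\Theta$ is the push-forward of the measure $dz\,d_tJ$. Together with dominated convergence, this gives the following.

\begin{proposition}\label{p1}
The area $\cA(t)$ is bounded by a constant $\cA_0$ and has a limit $\cA_\infty$ as $t\to-\infty$. The expansion $\Theta$ is a signed measure of finite total mass. In particular, $|\Theta|(\{x\geq b\})\to0$ as $b\to\infty$.
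\end{proposition}

\subsection{Limits of Fronts}

Fix a limit of the throat, and let $\cF_j$ be the image, in the rescaled coordinates, of any time translate of $\cF$. Along a subsequence, the $\cF_j$ converge in the local Hausdorff sense to a closed set $\cN\subset M_\infty$.

Near a point $p\in\cN$, choose coordinates $(t,w)$ with $w$ constant along $\partial_t-\beta$, so that
$$
g=-N^2dt^2+h_{ik}(t,w)\,dw^idw^k.
$$
We work in a \emph{box} $|t-t(p)|<r/N(p)$, $|w|<r'$, whose top and bottom lie in $I^+(p)$ and $I^-(p)$. By (T1), $r$ and $r'$ can be chosen independently of $p$, with uniform control of $h$ and $N/N(p)$ in the box. The same construction for $g_j$ gives charts which converge smoothly.

For large $j$, the achronal boundary $\cF_j$ is a graph $t=s_j(w)$ in the box, and $s_j$ is Lipschitz with $N|ds_j|_h\leq1$. At almost every point, $s_j$ is differentiable and a generator passes through the graph. There $ds_j(L)=1$, and the equality case of the Cauchy-Schwarz inequality gives
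$$
N|ds_j|_h=1,\qquad L=\partial_t+N^2\nabla s_j.
$$
The coarea formula now yields $d\mu_j=N^{-1}\sqrt h\,dw$. For a test function $f(w)$, equation \eqref{theta} becomes
\be
\Theta_j(f)=-\int N\sqrt h\,h^{ik}\,\partial_is_j\,\partial_kf\,dw,
\label{weak}
\ee
where the coefficients are those of $g_j$, evaluated at $(s_j(w),w)$.

The useful feature of \eqref{weak} is that it is linear in $ds_j$. The functions $s_j$ converge uniformly to a function $s$ whose graph is $\cN$. The coefficients therefore converge uniformly, and $ds_j\to ds$ weakly. The left hand side tends to zero by Proposition \ref{p1}. Hence $s$ is a weak solution of
\be
\partial_k\big(N\sqrt h\,h^{ik}\,\partial_is\big)=0.
\label{elliptic}
\ee
This equation is uniformly elliptic with Lipschitz coefficients. Schauder theory \cite{GT} gives $s\in C^{1,\alpha}$, and by iteration $s$ is smooth.

Each point of $\cN$ is the initial point of a null geodesic segment in $\cN$, obtained as a limit of generators. Since also $N|ds|_h\leq1$, the hypersurface $\cN$ is null and these segments are its generators. Equation \eqref{elliptic} now says that $\theta=0$. By the Raychaudhuri equation, the shear and $\Ric(L,L)$ vanish as well. Finally, the density of $\mu_j$ converges uniformly, because it does not involve $ds_j$. We have proved:

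\begin{proposition}\label{p2}
The set $\cN$ is a smooth, totally geodesic null hypersurface with $\Ric(L,L)=0$. The generators of $\cF_j$ converge to those of $\cN$, and $\mu_j\to\mu$ weakly. In particular, $E\geq0$ on $\cN$, and $\mu(\cN\cap\{t_1<t<t_2\})\leq\cA_0(t_2-t_1)$.
\end{proposition}

We recall some properties of a totally geodesic null hypersurface with generator field $\ell$; see for instance \cite{KS}. If $X,Y,Y'$ are tangent to it, so are $\nabla_XY$ and $R(X,Y)Y'$. The flow of $\ell$ preserves the induced degenerate metric. There is a one-form $\omega$ on the hypersurface with
\be
\nabla_X\ell=\omega(X)\,\ell,\qquad \Ric(\ell,X)=d\omega(\ell,X).
\label{omega}
\ee
The second identity is the trace of $R(X,Y)\ell=d\omega(X,Y)\,\ell$. Two such hypersurfaces which are tangent at a point agree near it, since each is the exponential of its tangent space.

\section{Optical Functions}

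We would like the time translates of $\cN$ to foliate $M_\infty$. In an ergoregion this is not obvious, because a null hypersurface can be tangent to $\chi$. We first exclude that possibility.

\subsection{Transversality}

Suppose that $E=0$ at a point $p\in\cN$, so that $\chi$ is tangent to $\cN$ there. As $E\geq0$, the point $p$ is a minimum, and $dE=0$ at $p$.

Take a geodesic of $\cN$ through $p$, with tangent $X$, and a generator $\ell$ which is parallel along it. The vector $R(X,\ell)X$ is orthogonal to every tangent vector $Y$, because
$$
g(R(X,\ell)X,Y)=g(R(X,Y)X,\ell)=0.
$$
It is therefore a multiple of $\ell$. Since $\chi$ is a Jacobi field along the geodesic, the function $g(\chi,\ell)$ obeys a homogeneous linear second order equation. Its initial data vanish, so it vanishes identically. The zero set of $E$ is thus open as well as closed. The component of $\cN$ through $p$ is then invariant under $\chi$, and has the form $\R\times S'$ for a hypersurface $S'$ which is a closed subset of $\Sigma_\infty$.

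By Proposition \ref{p2}, the area of $S'$ is at most $\cA_0$. On the other hand, consider the box around any point $q\in\R\times S'$. In it the hypersurface has $\mu$-measure at least $c/N(q)$, and occupies a time interval of length at most $2r/N(q)$. So $S'$ has area at least $c$ within a fixed distance of each of its points. It follows that $S'$ is bounded, and hence compact. At a maximum of $x$ on $S'$, the tangent space of $\cN$ is $\ker dx$. This is timelike by (T2), which is a contradiction.

Hence $E>0$ on every limit of fronts. Consequently there are $\epsilon>0$ and $\bar x$ such that
\be
E\geq\epsilon N^2\qquad\text{for all generators of }\cF\cap\{x>\bar x\}.
\label{trans}
\ee
Otherwise we could centre a limit at a sequence of points with $x\to\infty$ and $E/N^2\to0$. The ratio $E/N^2$ is scale invariant, so the limit would contain a point with $E=0$.

\subsection{The Arrival Time}

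Let $Y$ be a smooth vector field on $\Sigma$ with $|Y|_h\leq\epsilon N/2$. In a box where $\cF$ is the graph $t=s(w)$, we have $d(t-s)=-N^{-2}g(L,\cdot)$ almost everywhere on the graph. By \eqref{trans}, the derivative of $t-s$ along $\chi+Y$ is then at least $\epsilon/4$ almost everywhere near the graph. So $t-s$ increases along every flow line there.

Thus, in the region $x>\bar x$, the backward flow of $\chi+Y$ never leaves $P$. If it takes $y$ to $y'$ in time $t'$, then $T(y')\leq T(y)+t'$. As $Y$ can point in any direction, $T$ is locally Lipschitz and
\be
N|dT|_h\leq2/\epsilon.
\label{lip}
\ee

For $b>\bar x$ this gives $T\leq m(b)+C/\nu(b)$ on $\{x=b\}$. By \eqref{arrival}, $T\geq m(b)+c\,d_0/\nu(b)$ on $\{x\geq b+d_0\}$. Choosing the constant $d_0$ large, we obtain for $x(y)>\bar x$
\be
T(y')\geq T(y)+\frac1{N(y)}\qquad\text{whenever }x(y')\geq x(y)+d_0.
\label{star}
\ee

Now fix a limit of the throat and a point $y_0\in H$. The translates of $\nu(x_j)\,[\,T-T(x_j,y_0)\,]$ are uniformly Lipschitz on compact sets. A subsequence converges to a function $T^+$ on $\Sigma_\infty$, which satisfies \eqref{lip} and \eqref{star} everywhere. The graph $t=-T^+$ is a limit of fronts, so it is smooth, null, totally geodesic and transverse to $\chi$. In particular $T^+$ is smooth.

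The hypotheses are invariant under $t\to-t$, $\beta\to-\beta$. The time-reversed construction gives a second function $T^-$ with the same properties. Put
$$
U=t+T^+,\qquad V=t-T^-,\qquad \tau=\tfrac12(U+V),\qquad\zeta=\tfrac12(U-V).
$$
Since $\chi$ is Killing, all level sets of $U$ and $V$ are totally geodesic null hypersurfaces. The vectors $-\nabla U$ and $-\nabla V$ are future directed and have Killing energy one.

These two vectors are nowhere parallel. If they were parallel at a point, they would be equal there, and the two level sets would agree near that point. The set where $dU=dV$ is therefore open and closed in each level set of $U$, and it is invariant under $\chi$. So it would be all of $M_\infty$, and $\zeta=\frac12(T^++T^-)$ would be constant. This is impossible, because $\zeta$ satisfies \eqref{star}.

Thus $\zeta$ has no critical points on $\Sigma_\infty$. Let $\zeta_-\geq-\infty$ be its infimum. By \eqref{mono} and \eqref{star}, $\zeta\to\infty$ uniformly as $x\to\infty$. By \eqref{star} again, $\zeta\to\zeta_-$ uniformly as $x\to-\infty$. So $\zeta:\Sigma_\infty\to(\zeta_-,\infty)$ is a proper submersion, and hence a fibre bundle. Its fibre is connected because $\Sigma_\infty$ is. We conclude:

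\begin{proposition}\label{p3}
The map $(\tau,\zeta):M_\infty\to B=\R\times(\zeta_-,\infty)$ is a fibre bundle with closed connected fibre $S$, and $\R\times S$ is diffeomorphic to $\R\times H$. The level sets of $U$ and $V$ form two transverse foliations by totally geodesic null hypersurfaces. The Ricci tensor vanishes on $(\nabla U,\nabla U)$ and on $(\nabla V,\nabla V)$.
\end{proposition}

We can also compute the area of the fibres. Each generator of $\cN=\{U=0\}$ runs through all values of $\zeta$, so it crosses each section $t={\rm const}\in(-1,0)$ exactly once. All these sections have the same area $|S|$ as the fibres, and thus $\mu(\cN\cap\{-1<t<0\})=|S|$. By \eqref{arrival} and \eqref{star}, the sets $\cF_j\cap\{-1<t<0\}$ stay in a fixed compact set for large $j$, so their measures tend to $|S|$. But these measures are averages of $\cA(t)$ over intervals which recede to $-\infty$. Hence
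\be
|S|=\cA_\infty,
\label{area}
\ee
whatever the sequence $x_j$.

\section{The Near Horizon Geometry}

We now work in $M_\infty$ and find the metric. We call a vector vertical if it is tangent to the fibres, and horizontal if it is orthogonal to them.

\subsection{The Fibration}

Define $f$ by $e^{-f}=-g(\nabla U,\nabla V)>0$. The horizontal lifts of $\partial_U$ and $\partial_V$ are
$$
D_U=-e^f\nabla V,\qquad D_V=-e^f\nabla U,
$$
and $g=-2e^fdU\,dV+\gamma$, where $\gamma$ is the metric of the fibres.

The lifts generate totally geodesic null hypersurfaces, so their flows map fibres isometrically to fibres. The vertical vector fields
$$
Z=[D_U,D_V],\qquad Z'=[D_V,Z]
$$
are therefore Killing on each fibre.

Let $\omega$ be the one-form \eqref{omega} of $\ell=-\nabla U$. Then $\omega(\ell)=0$, as $\ell$ is a null gradient. For vertical $X$, the symmetry of the Hessian of $U$ and Koszul's formula give
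\be
\omega(X)=-e^{-f}g(\nabla_{D_U}D_V,X)=-\tfrac12\big(X(f)+e^{-f}\gamma(Z,X)\big).
\label{koszul}
\ee
The function $k\mapsto\Ric(k,k)$ on the null cone attains its minimum, zero, at $\ell$. Hence $\Ric(\ell,X)=0$ for all $X$ orthogonal to $\ell$. By \eqref{omega} and Cartan's formula, $\omega$ is invariant under $D_V$. Writing $\psi=D_Vf$, the derivative of \eqref{koszul} reads
\be
e^f\,{\rm grad}_\gamma\psi+Z'-\psi Z=0.
\label{key}
\ee

Take the product of \eqref{key} with ${\rm grad}_\gamma\psi$ and integrate over a fibre. Killing vector fields are divergence free, so
$$
\int_Se^f|d\psi|_\gamma^2=\int_S\Big(\tfrac12Z(\psi^2)-Z'(\psi)\Big)=0.
$$
Thus $\psi$ is constant on each fibre, and $[D_V,Z]=\psi Z$. Exchanging $U$ and $V$, we find that $\psi'=D_Uf$ is constant on each fibre, and $[D_U,Z]=\psi'Z$.

It follows that $Z(f)=\partial_U\psi-\partial_V\psi'$ is constant on each fibre. Its integral over the fibre vanishes, so it is zero. Hence $\psi'dU+\psi\,dV=df_0$ for a function $f_0$ on $B$. The quantities
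$$
\Gamma=e^{f-f_0},\qquad K=e^{-f_0}Z
$$
are then invariant under both $D_U$ and $D_V$, and $K(\Gamma)=0$.

The fibre integral of $e^f$ is invariant under $\chi$, and it is a constant multiple of $e^{f_0}$. So $f_0$ depends only on $\zeta$. With $\Omega^2=2e^{f_0}$, define on $B$
$$
g_2=\Omega(\zeta)^2(-d\tau^2+d\zeta^2),\qquad \varepsilon=\Omega^2d\tau\wedge d\zeta=-e^{f_0}dU\wedge dV.
$$
Choose a one-form $a=\alpha(\zeta)\,d\tau$ with $da=\varepsilon$. The vector fields $D_U+a(\partial_U)K$ and $D_V+a(\partial_V)K$ commute, since their bracket is $Z+da(\partial_U,\partial_V)K=0$. They preserve $\gamma$, $\Gamma$ and $K$, and their flows identify $M_\infty$ with $B\times S$.

The Killing vector field $\chi$ projects to $\partial_\tau$ and commutes with these two fields. So $\chi=\partial_\tau+W$ for a fixed Killing vector field $W$ of $(S,\gamma)$. Together with \eqref{area}, this proves our first result.

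\begin{theorem}\label{t1}
Let a throat satisfy the null convergence condition. Then each of its limits is isometric to $B\times S$ with the metric
\be
g=\Gamma\,g_2+\gamma_{ab}\,(d\xi^a+K^aa)(d\xi^b+K^ba).
\label{kk}
\ee
Here $g_2$ is a static two dimensional metric with volume form $da$. The manifold $(S,\gamma)$ is closed and connected, $\Gamma$ is a positive function on $S$, and $K$ is a Killing vector field of $\gamma$, possibly zero, with $K(\Gamma)=0$. The area of $S$ is the same number $\cA_\infty$ for all limits.
\end{theorem}

We will need two estimates. By \eqref{lip} and (T1), $|g(\nabla U,\nabla V)|\leq C/N^2$, which gives the first one below. The second follows from it and from $-\Gamma\Omega^2+|W+\alpha K|^2_\gamma=g(\chi,\chi)\leq CN^2$:
\be
N\leq C\,\Omega,\qquad |W+\alpha K|_\gamma\leq C\,\Omega.
\label{bounds}
\ee

\subsection{The Field Equations}

Assume now the equations of section II B. The first step extends an argument given in \cite{KS} for scalar and Maxwell fields.

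Evaluate \eqref{einstein} on $(D_V,D_V)$. The left hand side vanishes. On the right, $\iota_{D_V}F^A$ is annihilated by the null vector $D_V$, so its norm is that of its vertical part. By positivity, $D_V\phi^I=0$ and the vertical part of $\iota_{D_V}F^A$ vanishes. The same holds for $D_U$. Hence the scalars are invariant under both lifts, and
\be
F^A=\varepsilon\wedge\mathcal E^A+\mathcal B^A,
\label{forms}
\ee
where $\mathcal E^A$ and $\mathcal B^A$ are forms annihilated by $D_U$ and $D_V$.

The forms $d\phi^I$ and $*F^A$ are also of the type \eqref{forms}, and so are all wedge products of such forms. By our hypothesis on the field equations, so are $dF^A$ and $d(M_{AB}*F^B)$. The pull-back of a form of this type to a level set of $U$ is annihilated by $D_V$. Cartan's formula then shows that the pull-backs of $F^A$ and $M_{AB}*F^B$ are invariant under $D_V$. These pull-backs are $\mathcal B^A$ and $\pm\Gamma^{-1}M_{AB}*_\gamma\mathcal E^B$.

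So $\mathcal E^A$ and $\mathcal B^A$ are invariant under $D_V$. They are likewise invariant under $D_U$, and therefore under $K$, which is proportional to the commutator. Thus $\phi^I$, $\mathcal E^A$ and $\mathcal B^A$ are given by fixed $K$-invariant tensors on $S$.

By \eqref{einstein}, the horizontal part of the Ricci tensor is now $g_2$ times a function on $S$. On the other hand, the metric \eqref{kk} has
\be
\Ric\big|_{\rm hor}=\Big(k_2-\frac12\Delta_\gamma\Gamma+\frac{|K|_\gamma^2}{2\Gamma}\Big)\,g_2,
\label{richor}
\ee
where $k_2$ is the Gauss curvature of $g_2$. This is the Kaluza-Klein formula for reduction along $K$ where $K\neq0$, and the warped product formula if $K\equiv0$; it extends to the zeros of $K$ by continuity. Comparing the two expressions, we see that $k_2$ is constant.

\subsection{The Two Fixed Points}

Let $q=1/\Omega$, so that $k_2=qq''-q'^2$. Differentiating gives $q''=\kappa q$ for a constant $\kappa$. The solution is positive on $(\zeta_-,\infty)$, and the first bound in \eqref{bounds} restricts it in three ways.
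\begin{enumerate}
\item[(a)] As $\zeta\to\infty$, $q$ grows at most linearly. Indeed, \eqref{star} and (T1) give $1/N\leq C\zeta$ for large $x$, and $q\leq C/N$.
\item[(b)] As $\zeta\to\zeta_-$, $q$ stays bounded. Indeed, $N\geq c$ for $x\leq0$ by \eqref{mono}.
\item[(c)] If $\zeta_-$ is finite, then $q(\zeta_-)=0$. Otherwise $N\leq C\Omega$ would be bounded for $x\leq0$, and iterating \eqref{star} would give $\zeta\to-\infty$.
\end{enumerate}
Positivity on a half-line excludes $\kappa<0$. If $\kappa>0$, then (a) leaves only multiples of $e^{-\sqrt\kappa\,\zeta}$. In that case (c) forces $\zeta_-=-\infty$, which contradicts (b). Hence $q$ is an affine function with $q'\geq0$. We are free to multiply it by a constant, since $f_0$ was defined up to a constant.

\subsubsection{Case $q'>0$}

Here $\zeta_-$ is finite, and by (c) we may take $q=\zeta-\zeta_-$. Put $\rho=1/q$, which ranges over $(0,\infty)$. Then $g_2=-\rho^2d\tau^2+d\rho^2/\rho^2$ and we may choose $a=\rho\,d\tau$, so the metric is \eqref{nhg}. The second bound in \eqref{bounds} reads $|W+\rho K|\leq C\rho$, and letting $\rho\to0$ gives $W=0$.

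The vector fields
\be
\partial_\tau,\qquad \tau\partial_\tau-\rho\,\partial_\rho,\qquad \frac12\Big(\tau^2+\frac1{\rho^2}\Big)\partial_\tau-\tau\rho\,\partial_\rho-\frac1\rho K
\label{sl2}
\ee
preserve $g_2$ and $\varepsilon$. The first two preserve $a$. The third changes $a$ by $d(1/\rho)$, which is compensated by its term along $K$. They therefore preserve the metric and the fields \eqref{forms}, and they span $\mathfrak{sl}(2,\R)$.

Finally, set $v=\tau-1/\rho$, so that $a=\rho\,dv-d\rho/\rho$. The last term is removed by moving $\xi$ along $K$ by the parameter $-\log\rho$. In these coordinates the solution extends smoothly through a degenerate Killing horizon at $\rho=0$.

\subsubsection{Case $q'=0$}

Now $\zeta_-=-\infty$ by (c), and we may take $\Omega=1$. Then $g_2$ is the Minkowski plane and $\alpha=-\zeta$ is unbounded. The second bound in \eqref{bounds} forces $K=0$.

This completes the proof of the main result.

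\begin{theorem}\label{t2}
Let a throat solve the field equations of section II B, in any dimension $D\geq3$. Then every sequence $x_j\to\infty$ has a subsequence along which the rescaled fields converge smoothly on compact sets, and every such limit is one of the following.
\begin{enumerate}
\item[(i)] The region $\rho>0$ of the smooth near horizon geometry \eqref{nhg}, with $\chi=\partial_\tau$. The metric and the matter fields are invariant under the $\mathfrak{sl}(2,\R)$ algebra \eqref{sl2} and under $K$.
\item[(ii)] The warped product $\Gamma(-d\tau^2+d\zeta^2)+\gamma$ on $\R^{1,1}\times S$. The metric and the matter fields are invariant under the two dimensional Poincar\'e algebra.
\end{enumerate}
In both cases $S$ is closed and connected, and its area $\cA_\infty$ does not depend on the sequence.
\end{theorem}

\section{Discussion}

Let us first return to the RG flow. A limit cycle is a solution with discrete scale invariance. This means that for some $b>0$ and $\Lambda_0>1$, the metric and the matter are invariant under $x\mapsto x+b$, $t\mapsto\Lambda_0t$. For such a solution (T1) and (T3) hold automatically, with $\nu$ an exponential. Taking $x_j=jb$, we see that its periodic extension is its own limit. Its lapse is unbounded as $x\to-\infty$, which excludes case (ii) by \eqref{bounds}. Hence \emph{a discretely scale invariant solution of these theories, with compact section and timelike tubes $x={\rm const}$, is a region of a near horizon geometry \eqref{nhg}.}

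The energy condition alone would not give this conclusion. Consider
$$
g=-N^2dt^2+dx^2+g_{S^2},\qquad N=\exp(-x+\epsilon\sin x),
$$
with $g_{S^2}$ the unit round metric. A null vector of unit frequency, at an angle $\vartheta$ to the radial direction, has $\Ric(k,k)=(1+N''/N)\sin^2\vartheta$. This is non-negative for small $\epsilon$. The metric is a throat, and its limits are its own translates, for which $k_2=-N''/N$ is not constant. So Theorem \ref{t1} cannot be improved to constant curvature. This differs from the case of a smooth horizon, where the null energy condition suffices \cite{Colling,KS}.

The role of the c-function is played by $\cA(t)$. If the mouth has non-negative outgoing expansion, the concavity of $J^{1/n}$ makes $\cA$ decrease as the front is followed down the throat, and $\cA_\infty\leq|S_0|$. In general $\cA$ has bounded variation, which is all the proof requires. Its limit assigns an entropy $\cA_\infty/4G$ to a black hole whose horizon may be singular.

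In vacuum, case (ii) is very restricted. If $\Ric=\lambda_0g$, equation \eqref{richor} with $k_2=0$ and $K=0$ gives $\Delta_\gamma\Gamma=-2\lambda_0\Gamma$. Integration over $S$ shows that $\lambda_0=0$, so $\Gamma$ is constant and $\gamma$ is Ricci flat. With a non-zero cosmological constant, every limit of a vacuum throat therefore has $\mathfrak{sl}(2,\R)$ symmetry.

In four dimensions we can identify the limit. Take Einstein-Maxwell theory without cosmological constant, and $H=S^2$. Then $S$ is also a sphere, by Proposition \ref{p3}. In case (ii), the integral of \eqref{richor} forces the Maxwell field to vanish and $\gamma$ to be flat, which is impossible. So the limit is a smooth near horizon geometry of type (i).

Any such geometry with spherical section is that of an extreme Kerr-Newman black hole, by the classification completed in \cite{DL,CKL}. Its electric and magnetic charges $Q_e,Q_m$ are those of the throat, by Stokes' theorem. Its rotation parameter $a_0$ is then fixed, up to sign, by
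$$
\cA_\infty=4\pi\,(Q_e^2+Q_m^2+2a_0^2).
$$
Thus \emph{all limits of a spherical electrovacuum throat are isometric to the near horizon geometry of one and the same extreme Kerr-Newman black hole.} This is an attractor statement which presupposes neither axial symmetry nor a regular horizon.

\section{Conclusions \& Perspectives}

We have shown that the enhancement of symmetry at zero temperature does not depend on the regularity of the horizon. The finite total expansion of one outgoing and one ingoing front produces two foliations in the limit. These produce the fibration \eqref{kk} with its rotational Killing vector field, and the matter equations make the base maximally symmetric. The limit has a smooth horizon even when the original spacetime has none.

The result has definite limits of validity. Bounded geometry and the co-rotating Killing vector field are hypotheses, so solutions whose sections collapse or whose scalars diverge are not covered. Smooth horizons of ${\rm dS}_2$ type, and rotating ones over a flat base, are treated in \cite{Colling} but fall outside our setting.

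Outside the four dimensional case above, we have not shown that different sequences give isometric limits, only that they give fixed points of equal area. We have also obtained no rate of convergence. Both questions concern the spectrum of deformations of \eqref{nhg}, and the method used in \cite{HKWX} for axisymmetric vacuum solutions suggests a way to approach them.

\end{document}
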